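# Scaling limit of critical dynamical percolation in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary dynamical percolation in the critical window of the high-dimensional torus and of the hypercube. Each edge is resampled at a rate of order $V^{-1/3}$, where $V$ is the number of vertices. We prove that the process of rescaled cluster sizes converges in the Skorokhod topology over $\ell^2$, and that the limit is the same as on the complete graph. On the hypercube we also prove joint convergence, at finitely many times, of the clusters as metric measure spaces. Finally, we show that covariances in the limit decay like $1/t$ and we compute the constant, which appears to be new even for the complete graph. The proof adapts the truncation argument that Ráth introduced for the multiplicative coalescent with linear deletion.

## 1 Introduction

Let $\ell_2^\downarrow$ be the set of non-increasing, non-negative, square-summable sequences, and put
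$$\mathrm d(x,y)=\|x-y\|_2,\qquad S_k(x)=\sum_i x_i^k .$$
In the multiplicative coalescent, blocks of masses $x_i$ and $x_j$ merge at rate $x_ix_j$. We write $(\xi(\lambda))_{\lambda\in\mathbb R}$ for its standard version [A]. Thus $\xi(\lambda)\in\ell_2^\downarrow$ is the limit in law of $n^{-2/3}$ times the component sizes of $\mathcal G(n,n^{-1}+\lambda n^{-4/3})$.

Let $G=G_n$ be one of the graphs below, with $V$ vertices and degree $m$. Let $\omega_p$ be bond percolation on $G$ and let $\chi(p)$ be the expected size of the cluster of a vertex. Each graph comes with a centre $p_*$ and a width $u$ of its critical window, and a mass constant $b$.

* **The complete graph** $K_n$. Here $p_*=1/n$, $u=n^{-4/3}$ and $b=1$. We put $p_c(\lambda)=p_*+\lambda u$ and $\kappa(\lambda)=\lim n^{-1/3}\chi(p_c(\lambda))$.
* **The hypercube** $\{0,1\}^n$. Following [BBN], define $p_c(\lambda)$ by $\chi(p_c(\lambda))=\kappa(\lambda)V^{1/3}$. Here $p_*=p_c(0)$, $u=1/(mV^{1/3})$ and $b=1$.
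* **The high-dimensional torus** $\mathbb Z_n^d$, either nearest-neighbour with $d$ large, or sufficiently spread out with $d>6$. Here $p_*=p_c(\mathbb Z^d)$, $u=\mathbf CV^{-1/3}$ and $b=\mathbf C'$, with the constants of [BN, Theorem 1.1].

The *mass* of a vertex set $A$ is $x_A=bV^{-2/3}|A|$. For a subgraph $H$ of $G$, let $X(H)\in\ell_2^\downarrow$ list the masses of its clusters.

Fix $\lambda\in\mathbb R$ and let
$$p=p_*+\lambda u+o(u),\qquad \theta=\frac{u}{p(1-p)}\asymp V^{-1/3}.$$
*Dynamical percolation* is the stationary process $(\omega(t))_{t\ge0}$ in which the edges evolve independently as follows:

(i) a closed edge opens at rate $\theta p$;

(ii) an open edge closes at rate $\theta(1-p)$.

In Section 3 we give a graphical construction of the limit $(Y(t))_{0\le t\le T}$. It starts from the blocks of $\xi(\lambda-T)$ and joins them by Poisson edges that appear and disappear.

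**Proposition 1.1.** *Almost surely, $t\mapsto Y(t)$ is càdlàg in $(\ell_2^\downarrow,\mathrm d)$. It has no fixed times of discontinuity.*

Our main result is the following.

**Theorem 1.2 (Scaling limit).** *On each of the three graphs, and for every $T>0$,*
$$\big(X(\omega(t))\big)_{0\le t\le T}\ \xrightarrow{\ d\ }\ (Y(t))_{0\le t\le T}$$
*in the Skorokhod space $D([0,T],\ell_2^\downarrow)$.*

It follows that the laws of $Y$ for different $T$ are consistent, and define a stationary reversible process on $[0,\infty)$.

Let $\mathsf M_j(H)$ be the $j$-th largest cluster of $H$, with $V^{-1/3}$ times its graph distance and $V^{-2/3}$ times counting measure.

**Theorem 1.3 (Metric structure).** *Let $G$ be the hypercube and $p=p_c(\lambda)$. For all $J\in\mathbb N$ and $t_1,\dots,t_k\ge0$, the family $(\mathsf M_j(\omega(t_i)))_{i\le k,\,j\le J}$ converges in distribution in the product Gromov–Hausdorff–Prokhorov (GHP) topology. The limit is the same as on the complete graph.*

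For $i\ne j$, let $\nabla_{ij}f(x)$ be the change in $f(x)$ when blocks $i$ and $j$ of $x$ are merged. Let $\mathcal D$ be the space of bounded continuous functions $f$ on $\ell_2^\downarrow$ for which there is $L<\infty$ with
$$|\nabla_{ij}f(x)|\le Lx_ix_j\qquad\text{for all }x\text{ and }i\neq j.$$
It contains $\varphi(S_2(x))$ for bounded Lipschitz $\varphi$. It also contains the Laplace functionals $\exp(-\sum_i\psi(x_i))$ with $0\le\psi\in C_c^2(0,\infty)$.

**Theorem 1.4 (Decay of correlations).** *For $f\in\mathcal D$, the function $F(\lambda)=\mathbf Ef(\xi(\lambda))$ is differentiable and*
$$\lim_{t\to\infty}t\cdot\operatorname{Cov}\big(f(Y(0)),f(Y(t))\big)=2F'(\lambda)^2 .$$

The limit is positive if, for example, $f=\arctan S_2$. So the decay exponent is exactly $1$.

**Corollary 1.5.** *Let $f\in\mathcal D$, and let $\hat f_n(S)$ be the Fourier–Walsh coefficients of $f(X(\omega_p))$, indexed by sets $S$ of edges. On each of the three graphs, $\sum_{S\ne\emptyset}\hat f_n(S)^2\delta_{\theta|S|}$ converges weakly to the same measure $\nu$. If $F'(\lambda)\neq0$, then $\nu([0,r])\sim2F'(\lambda)^2r$ as $r\downarrow0$.*

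We prove Theorem 1.2 in Section 4, Theorem 1.3 in Section 5, and Theorem 1.4 and its corollary in Section 6.

**Remark 1.6.** The process $\omega(t)$ is not monotone. A small cluster can connect two large ones for a short while, so estimates at fixed times do not control a whole trajectory.

Ráth [Ra] met a similar obstacle when proving the Feller property of the multiplicative coalescent with linear deletion, and we borrow his solution. He encloses the process and its truncation between two auxiliary graphs. These are defined by a criterion that ignores the order of events, namely the existence of a path to a *damaged* vertex. The $\ell^2$ error is then bounded by a difference of sums of squares, which he estimates by counting paths.

For us, the damaged objects are the small clusters of edges that stay open throughout $[0,T]$. Explicit path counting is not available on a lattice, and Lemma 2.5 takes its place.

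### 1.1 Motivation, related results

Dynamical percolation was introduced in [HPS]. At criticality, its scaling limit has been constructed in two settings. Garban, Pete and Schramm [GPS2] treated the triangular lattice. They had earlier determined the Fourier spectrum of planar crossing events [GPS1], for which the exponent corresponding to Theorem 1.4 is $2/3$. Rossignol [Ro] treated the complete graph, with clusters viewed as metric measure spaces, also by way of a truncation. The complete-graph case of Theorem 1.2 is essentially due to him, and the limit in Theorem 1.3 is his process.

On the complete graph, Lubetzky and Peled [LP] proved that cluster sizes become independent at times $t\to\infty$, as conjectured by Roberts and Şengül [RS]. Theorem 1.4 gives the exact rate in the limit process. The largest cluster seen over much longer time intervals is studied in [RS, X1, X2].

High-dimensional lattices are expected to behave like the complete graph. For a single configuration this was proved recently, by Blanc-Renaudie, Broutin and Nachmias [BBN] for the hypercube and by Blanc-Renaudie and Nachmias [BN] for the torus. Both papers build critical clusters from subcritical ones, as in [BBSW], and both are essential inputs here. To our knowledge, the scaling limit of the dynamics was not known on either graph.

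**Remark 1.7.** Theorem 1.3 concerns finite-dimensional distributions only. We do not prove it for the torus, where the static GHP limit is announced in [BN] but not proved there. In Theorem 1.4 the limit $n\to\infty$ is taken before $t\to\infty$.

## 2 Notation and basic results

We write $o_{\mathbf P}$ and $O_{\mathbf P}$ for orders of magnitude in probability. The constant $C$ does not depend on $n$ and may change from line to line.

### 2.1 The multiplicative coalescent

For a graph $H$ with weighted vertices, let $\operatorname{ord}(H)$ be the decreasing sequence of its component weights, and put $S_2(H)=S_2(\operatorname{ord}(H))$.

**Lemma 2.1** ([A, Lemma 17]). *If $H$ is a subgraph of $H'$, possibly with fewer vertices, and $S_2(H')<\infty$, then*
$$\mathrm d(\operatorname{ord}(H),\operatorname{ord}(H'))^2\le S_2(H')-S_2(H).$$

To run the coalescent from $x\in\ell_2^\downarrow$ for time $s$, join each pair $i,j$ independently with probability $1-e^{-sx_ix_j}$. The resulting graph has $S_2<\infty$ almost surely [A]. We write $P_s$ for the semigroup. We need two further facts.

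**(C1)** [AL, Theorems 3 and 4]. The tail $\sigma$-field of $\xi$ at $-\infty$ is trivial. Almost surely, $r^3S_3(\xi(-r))\to1$ and $r\,\xi_1(-r)\to0$ as $r\to\infty$.

**(C2)** [JS]. The entries of $\xi(\lambda)$ form an infinite point process on $(0,\infty)$ whose factorial moment measures have densities. Hence almost surely no entry equals a prescribed number, and distinct finite sets of entries have distinct sums. Moreover, with $Z_\varepsilon(x)=\sum_ix_i\mathbf 1[x_i\ge\varepsilon]$,
$$Z_\varepsilon(\xi(\lambda))-\sqrt{2/(\pi\varepsilon)}\to\lambda\quad\text{in probability as }\varepsilon\downarrow0 .$$

### 2.2 Percolation

Let $\mathcal C$ be the cluster of a fixed vertex $0$. For disjoint vertex sets $A,B$, let $\Delta_{AB}$ be the number of edges of $G$ between them. Sums over $A\neq B$ run over ordered pairs of clusters.

Given that $A$ is a cluster, the edges not touching $A$ form a percolation on a smaller graph. Increasing functionals of the other clusters are therefore dominated by their unconditioned versions. In particular,
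$$\mathbf E\sum_{A\ne B}|A|^2|B|^2\le V^2\chi^2,\qquad \mathbf E\Big[\sum_{B:\,B\neq A}|B|\Delta_{AB}\,\Big|\,A\text{ is a cluster}\Big]\le m|A|\chi. \tag{2.1}$$
We also use the BK inequality and the tree-graph bound $\mathbf E|\mathcal C|^k\le c_k\chi^{2k-1}$ of [AN].

A sequence $p=p_n$ is *in the window* if $\chi(p)\asymp V^{1/3}$. On all three graphs $p_*$ is in the window. If $p$ is in the window, the following hold; see [B1, Theorems 1.2 and 1.3], [B2], [HN, Theorem 1.1] and [BN, Theorem 1.4].

**(W1)** A sequence $p'$ is in the window if and only if $|p'-p|=O(1/(mV^{1/3}))$.

**(W2)** $\mathbf P_q(|\mathcal C|\ge k)\le Ck^{-1/2}$ for all $q\le p$ and $k\geq1$. Hence $\mathbf E_q[\,|\mathcal C|;\,|\mathcal C|\le M\,]\le C\sqrt M$.

**(W3)** $\chi(p-\varepsilon/m)\asymp1/\varepsilon$ if $V^{-1/3}\ll\varepsilon\ll1$.

The next two theorems are the static results on which we build.

**Theorem 2.2** ([A], [ABG], [ABGM], [BBN, Theorems 1.1 and 1.2], [BN, Theorem 1.1]).

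(a) *On the complete graph and the torus, $X(\omega_p)\xrightarrow{d}\xi(\lambda)$ in $\ell_2^\downarrow$ whenever $p=p_*+\lambda u+o(u)$.*

(b) *On the hypercube the same holds for $p=p_c(\lambda)$.*

(c) *On the complete graph and the hypercube, with $p=p_c(\lambda)$, the sequence $(\mathsf M_j(\omega_p))_{j\geq1}$ converges in law in the product GHP topology. The limit is the same for both graphs and consists of compact spaces whose measures have full support.*

**Theorem 2.3** ([BN, Theorem 1.13]). *On the torus there is $\gamma_0>0$ with the following property. If $0<\gamma<\gamma_0$ and $q=p_*-V^{-1/3+\gamma}$, then with probability tending to one*
$$\inf_{a>0}\sum_{A\ne B}\Big(\Delta_{AB}-\frac{am|A||B|}V\Big)^2\le\chi(q)^2\Big(\frac{\chi(q)}{V^{1/3}}\Big)^{16},$$
*where the sum is over clusters of $\omega_q$ with at least $V^{3/5}$ vertices.*

**Lemma 2.4.** *For all $k\in\mathbb N$, $\lambda\in\mathbb R$ and $r\ge1$, we have $\mathbf ES_2(\xi(\lambda))^k<\infty$ and $\mathbf ES_3(\xi(-r))^k\le C_kr^{-3k}$.*

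*Proof.* On $K_n$, the tree-graph bound gives $\mathbf ES_l(X(\omega_p))\le C_l(\chi/n^{1/3})^{2l-3}$ for $l\ge2$. Expand $S_j^k$ according to which clusters coincide. By the domination above, $\mathbf ES_j^k\le\sum_\pi\prod_{I\in\pi}\mathbf ES_{j|I|}$, where $\pi$ runs over partitions of $\{1,\dots,k\}$. We have $\chi=O(n^{1/3})$ at $p_c(\lambda)$, and $\chi\le(1-np)^{-1}=n^{1/3}/r$ at $p_c(-r)$. Now apply Fatou's lemma. ∎

Let $q\le p$, take the monotone coupling $\omega_q\subseteq\omega_p$, and put
$$\rho=\frac{p-q}{1-q},\qquad\Gamma=1+m\rho\chi(p).$$
For a $q$-cluster $A$, let $A^+$ be the $p$-cluster containing it. An ordered pair of vertices $(v,w)$ *passes through* $A$ if some $p$-open simple path from $v$ to $w$, possibly of length zero, visits $A$.

**Lemma 2.5.**

(i) *Given that $A$ is a $q$-cluster, $\mathbf E|A^+|\le\Gamma|A|$.*

(ii) *Given that $A$ and $B$ are distinct $q$-clusters, $\mathbf E[\,|A^+||B^+|;\,A^+\ne B^+]\le\Gamma^2|A||B|$.*

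(iii) *Given that $A$ is a $q$-cluster, the expected number of pairs passing through $A$ is at most $\Gamma^2|A|^2$. This remains true if we also condition on the edges with both ends in $A$.*

*Proof.* In (i) and (iii) put $B=\emptyset$. Under the conditioning, the edges leaving $A\cup B$ are $p$-open with probability $\rho$. The edges not touching $A\cup B$ are $p$-open with probability $p$. All of these edges are independent.

Let $\mathcal A(v)$ be the event that $v\in A$, or that a $p$-open edge joins $A$ to a vertex connected to $v$ by a $p$-open path avoiding $A\cup B$. Define $\mathcal B(w)$ in the same way for $B$. A union bound gives
$$\sum_v\mathbf P(\mathcal A(v))\le|A|+m|A|\rho\chi(p)=\Gamma|A|.$$
This proves (i). If $v\in A^+$, $w\in B^+$ and $A^+\ne B^+$, then $\mathcal A(v)$ and $\mathcal B(w)$ occur disjointly. If $(v,w)$ passes through $A$, cut the path at its first and last visits to $A$. This shows that $\mathcal A(v)$ and $\mathcal A(w)$ occur disjointly. The BK inequality now gives (ii) and (iii). ∎

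## 3 Graphical construction of the limit

Fix $T>0$ and let $x$ have the law of $\xi(\lambda-T)$. Given $x$, attach to each pair $i<j$ an independent Poisson process of *labels* on $(-T,T]$, with intensity $x_ix_j$.

**Definition 3.1.** For $0\le t\le T$, let $H_t$ be the graph on $\mathbb N$, with vertex weights $x$, in which $i$ and $j$ are adjacent if the pair has a label in $(t-T,t]$. Put $Y(t)=\operatorname{ord}(H_t)$.

A label $\ell>0$ is thus an edge that appears at time $\ell$. A label $\ell\le0$ is an edge that is present initially and disappears at time $\ell+T$. Each $Y(t)$ has the law of $\xi(\lambda)$.

Let $H_t^\eta$ be the restriction of $H_t$ to the finite set $\{i:x_i>\eta\}$, and put $Y^\eta(t)=\operatorname{ord}(H_t^\eta)$.

**Lemma 3.2.** *Almost surely, $\sup_{t\le T}\mathrm d(Y(t),Y^\eta(t))\to0$ as $\eta\downarrow0$.*

*Proof.* Let $H^\cup$ be the graph formed by all labels, so that $H^\eta_t\subseteq H_t\subseteq H^\cup$. Since $\operatorname{ord}(H^\cup)$ has the law of $\xi(\lambda+T)$, the variable $h=\mathbf E[S_2(H^\cup)\mid x]$ is almost surely finite.

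Let $N_\eta$ be the sum of $x_vx_w$ over all pairs $(v,w)$ joined by a simple path in $H^\cup$ that visits a vertex of weight at most $\eta$. A pair connected in $H_t$ but not in $H_t^\eta$ is of this kind. So Lemma 2.1 gives $\sup_t\mathrm d(Y(t),Y^\eta(t))^2\le N_\eta$.

The expected weight of the component of $i$ in $H^\cup$, given $x$, is at most $x_i(1+2Th)$. Splitting a path at $i$ and using the BK inequality, we get
$$\mathbf E[N_\eta\mid x]\le(1+2Th)^2\sum_{i:\,x_i\le\eta}x_i^2\longrightarrow0 .$$
As $N_\eta$ is monotone in $\eta$, it tends to zero almost surely. ∎

*Proof of Proposition 1.1.* Each $Y^\eta$ is a right-continuous step function which almost surely does not jump at a given time. Both properties in the proposition are therefore inherited by the uniform limit $Y$. ∎

## 4 Convergence of the cluster sizes

We call a cluster *large* if its mass exceeds $\eta$, and *small* otherwise. In Section 4.1 we show that small clusters can be discarded at all times simultaneously. In Section 4.2 we count the edges between large clusters. Section 4.3 combines the two.

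### 4.1 Bounding the effect of truncation

Let $p\le p'$ and $\omega_p\subseteq\omega\subseteq\omega_{p'}$. The *reduced graph* $R^\eta(\omega)$ consists of the large clusters of $\omega_p$, with their $p$-open edges, together with the edges of $\omega$ that join two distinct such clusters.

**Lemma 4.1.** *If $p\le p'$ are in the window, then*
$$\mathbf E\sup_{\omega:\ \omega_p\subseteq\omega\subseteq\omega_{p'}}\mathrm d\big(X(\omega),X(R^\eta(\omega))\big)^2\le C\sqrt\eta .$$

*Proof.* Call the small $p$-clusters *damaged*, and let $N$ be the number of pairs of vertices that pass through a damaged cluster in $\omega_{p'}$. A pair that is connected in $\omega$ but not in $R^\eta(\omega)$ is counted by $N$. By Lemma 2.1, the supremum is at most $b^2V^{-4/3}N$.

For the pair $p\le p'$ we have $\Gamma=O(1)$, by (W1). Lemma 2.5(iii) and (W2) give
$$\mathbf EN\le\Gamma^2\,V\,\mathbf E_p\big[\,|\mathcal C|;\ |\mathcal C|\le\eta V^{2/3}/b\,\big]\le C\sqrt\eta\,V^{4/3}.\qquad∎$$

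### 4.2 Edges between large clusters

We fix a subcritical parameter $q$ and a threshold $M=o(\chi(q)^2)$ as follows.

* On the torus, take $0<\gamma<\min(\gamma_0,1/50)$, $q=p_*-V^{-1/3+\gamma}$ and $M=\chi(q)^2V^{-\gamma}$. By (W3), $M\asymp V^{2/3-3\gamma}\gg V^{3/5}$.
* On the hypercube, define $q$ by $\chi(q)=V^{3/10}$ and take $M=\chi(q)^2/m$.

On the complete graph we take $q=0$ and need no threshold. We call the $q$-clusters *blobs*. A blob is *heavy* if it has at least $M$ vertices, and *light* otherwise.

**Lemma 4.2.** *There is a tight sequence $a_n\ge0$ of functions of $\omega_q$, equal to $1$ on the hypercube, with the following property. For every $p$ in the window and every $\eta>0$,*
$$\max_{\mathbf A\ne\mathbf B}\ \sum_{A\subseteq\mathbf A,\ B\subseteq\mathbf B}\Big|\Delta_{AB}-\frac{a_nm|A||B|}V\Big|=o_{\mathbf P}(mV^{1/3}), \tag{4.1}$$
*where $\mathbf A,\mathbf B$ are large $p$-clusters and $A,B$ are blobs.*

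*Proof.* On $K_n$ take $a_n=n/(n-1)$, so that every term vanishes. In the other cases write $D_{AB}$ for the difference inside the absolute value, and $\chi=\chi(q)$. For the pair $q\le p$, (W1) and (W3) give $\Gamma\chi=O(V^{1/3})$. Since $\mathbf E\sum|\mathbf A|^2=V\chi(p)$, the largest $p$-cluster has $O_{\mathbf P}(V^{2/3})$ vertices.

**Step 1: light blobs.** By (W2),
$$\Lambda:=\mathbf E\sum_{A\text{ light}}|A|^2\le CV\sqrt M=o(V\chi).$$
Lemma 2.5(i),(ii) and (2.1) give
$$\mathbf E\sum_{A\text{ light}}|A||A^+|\le\Gamma\Lambda=o(V^{4/3}),$$
$$\mathbf E\sum_{A\text{ light}}\ \sum_{B:\,B^+\ne A^+}\Delta_{AB}|A^+||B^+|\le\Gamma^2m\chi\Lambda=o(mV^{5/3}).$$
Apply Markov's inequality. Uniformly over large $\mathbf A\neq\mathbf B$, light blobs contain $o_{\mathbf P}(V^{2/3})$ vertices of $\mathbf A$, and they touch $o_{\mathbf P}(mV^{1/3})$ of the edges between $\mathbf A$ and $\mathbf B$.

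**Step 2: heavy blobs on the torus.** Let $a_n\ge0$ minimise the sum in Theorem 2.3. With high probability, the sum of $D_{AB}^2$ over heavy pairs is $O(V^{2/3-18\gamma})$. Every $p$-cluster contains $O_{\mathbf P}(V^{2/3}/M)=O_{\mathbf P}(V^{3\gamma})$ heavy blobs. By Cauchy–Schwarz, heavy pairs contribute $O_{\mathbf P}(V^{1/3-6\gamma})$ to (4.1).

**Step 3: heavy blobs on the hypercube.** We claim that
$$\mathbf E\sum_{A\ne B\text{ heavy}}D_{AB}^2=o(m^2\chi^2). \tag{4.2}$$
An estimate of this type is proved in [BBN]. We include a proof for our choice of $q$ and $M$.

Write $\tau(v,w)=\mathbf P_q(v\leftrightarrow w)$, and let $\tau_M(v,w)$ be the probability that $v$ and $w$ lie in the same heavy blob. Let $\mathsf p^r$ be the $r$-step kernel of non-backtracking random walk. We use three facts from [HN], which are collected in [BBN, Sections 1.3 and 2.2]:

* $(m-1)p_*=1+O(m^{-2})$;
* there is $m_0=O(m\log m)$ with $\frac12(\mathsf p^{m_0}+\mathsf p^{m_0+1})\le(1+o(1))/V$ uniformly;
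* for $v\neq w$, $\sum_{y,z}\tau(v,y)\tau(y,z)\tau(z,w)\le o(1)+C\chi^3/V=o(1)$.

The first fact gives $m(m-1)^{r-1}q^r\le1+o(1)$ for $r\le m_0+1$.

As in [HN], cut an open simple path of length greater than $m_0$ after $r$ steps, use the BK inequality, and average over $r\in\{m_0,m_0+1\}$. This shows that $0$ and $v$ are joined by such a path with probability at most $(1+o(1))\chi/V$.

Let $\sigma(v)$ be the probability that the blob of $0$ is heavy and contains a path of length at most $m_0$ from $0$ to $v$. Given that a fixed path of length $r$ is open, its cluster has expected size at most $(r+1)\chi$. Summing over paths and using Markov's inequality,
$$\sum_v\sigma(v)\le Cm_0^2\chi/M=o(\chi/\sqrt V).$$
Since $\tau_M(0,\cdot)\le\sigma+(1+o(1))\chi/V$, it follows that $\sum_v\tau_M(0,v)^2\le(1+o(1))\chi^2/V$. Summing over pairs of oriented edges $(v,w),(v',w')$, we obtain
$$\mathbf E\sum_{A\ne B\text{ heavy}}\Delta_{AB}^2\le\sum\tau_M(v,v')\tau_M(w,w')\le m^2V\sum_v\tau_M(0,v)^2\le(1+o(1))m^2\chi^2 .$$

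Next we use the standard bound of [AN]. Deleting a set $W$ of vertices decreases $\tau(w,\cdot)$ by at most $\sum_{z\in W}\tau(w,z)\tau(z,\cdot)$. Take $W=\mathcal C(v)$ and apply the tree-graph inequality. For adjacent $v,w$ this gives
$$\mathbf E\big[|\mathcal C(v)||\mathcal C(w)|;\,v\not\leftrightarrow w\big]\ge\chi^2\Big(1-\sum_{y,z}\tau(v,y)\tau(y,z)\tau(z,w)\Big)=(1-o(1))\chi^2 .$$
Sum over the $mV$ oriented edges. By (2.1), pairs containing a light blob contribute at most $2m\chi\Lambda=o(mV\chi^2)$. Therefore
$$\mathbf E\sum_{A\ne B\text{ heavy}}|A||B|\Delta_{AB}\ge(1-o(1))mV\chi^2 .$$
Expanding the square in (4.2), and bounding its last term by (2.1), proves the claim.

Now Lemma 2.5(ii), Cauchy–Schwarz, (2.1) and (4.2) give
$$\mathbf E\sum_{A,B\text{ heavy}}|D_{AB}|\,|A^+||B^+|\,\mathbf 1[A^+\ne B^+]\le\Gamma^2\cdot V\chi\cdot o(m\chi)=o(mV^{5/3}).$$
So heavy pairs contribute $o_{\mathbf P}(mV^{1/3})$ to (4.1).

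**Step 4: conclusion.** To see that $a_n$ is tight, apply Steps 1–3 at $p_*$. By Theorem 2.2, the two largest $p_*$-clusters have order $V^{2/3}$ vertices. By (2.1), there are $O_{\mathbf P}(mV^{1/3})$ edges between them. By Step 1, almost all of their vertices lie in heavy blobs. The bound for heavy pairs then forces $a_n=O_{\mathbf P}(1)$.

Given this, Step 1 shows that pairs containing a light blob also contribute $o_{\mathbf P}(mV^{1/3})$ to (4.1). ∎

On the torus $a_n$ is random. The next proposition identifies it by comparing two points of the window.

**Proposition 4.3.** *On each of the three graphs, if $p=p_*+\lambda u+o(u)$, then $X(\omega_p)\xrightarrow d\xi(\lambda)$ and, for every $\eta>0$,*
$$\max_{\mathbf A\ne\mathbf B\text{ large}}\Big|\frac{u\,\Delta_{\mathbf{AB}}}{1-p}-x_{\mathbf A}x_{\mathbf B}\Big|\to0\quad\text{in probability.} \tag{4.3}$$
*On the hypercube, $p_c(\lambda)=p_*+\lambda u+o(u)$.*

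*Proof.* Let $p\le p'$ be any sequences in the window with $X(\omega_p)\xrightarrow d\xi(\lambda)$. Put $\rho=(p'-p)/(1-p)$ and $s_n=a_n\rho mV^{1/3}/b^2$. The sequence $s_n$ is tight, and Lemma 4.2 gives
$$\rho\Delta_{\mathbf{AB}}=s_nx_{\mathbf A}x_{\mathbf B}+o_{\mathbf P}(1) \tag{4.4}$$
uniformly over distinct large $p$-clusters.

Pass to a subsequence along which $(X(\omega_p),s_n)\xrightarrow d(\xi(\lambda),s)$. Given $\omega_q$ and $\omega_p$, pairs of large clusters are joined in $\omega_{p'}$ independently, with probabilities $1-(1-\rho)^{\Delta_{\mathbf{AB}}}$. By (4.4), $X(R^\eta(\omega_{p'}))$ converges in law to the coalescent run for time $s$ from the blocks of $\xi(\lambda)$ that exceed $\eta$. Let $\eta\downarrow0$ and use Lemmas 2.1 and 4.1. We find that
$$X(\omega_{p'})\xrightarrow d\xi(\lambda+s), \tag{4.5}$$
where the evolution after time $\lambda$ is independent of $s$ given $\xi(\lambda)$.

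Suppose we also know that $X(\omega_{p'})\xrightarrow d\xi(\lambda')$. The function $\mu\mapsto Z_\varepsilon(\xi(\mu))$ is non-decreasing. Approximating $s$ from both sides on a finite grid, we see that the limit in (C2) also holds at the random time $\lambda+s$. But $\xi(\lambda+s)$ has the law of $\xi(\lambda')$, so $s=\lambda'-\lambda$ almost surely. Hence
$$s_n\to\lambda'-\lambda\quad\text{in probability.} \tag{4.6}$$

On the torus and on $K_n$, take $p'=p+u$. Theorem 2.2(a) and (4.6) give $s_n\to1$, and (4.4) becomes (4.3).

On the hypercube $a_n=1$, so (4.3) follows directly from Lemma 4.2, and $s_n=(1+o(1))(p'-p)/u$. Applying (4.6) to two parameters of the form $p_c(\cdot)$ gives $p_c(\lambda)=p_*+\lambda u+o(u)$. Finally, (4.5), started from $p_c(\lambda-1)$, gives convergence to $\xi(\lambda)$ at every parameter $p_*+\lambda u+o(u)$. ∎

### 4.3 Proof of Theorem 1.2

Let $\omega^\cap$ be the set of edges that are open throughout $[0,T]$, and let $\omega^\cup$ be the set of edges that are open at some time in $[0,T]$. These are monotonically coupled percolations, with parameters
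$$p^\cap=pe^{-(1-p)\theta T}=p-Tu+o(u),\qquad p^\cup=1-(1-p)e^{-p\theta T}=p+Tu+o(u).$$
Define $R^\eta(\omega(t))$ using the large clusters of $\omega^\cap$. Since $\omega^\cap\subseteq\omega(t)\subseteq\omega^\cup$ for every $t\le T$, Lemma 4.1 gives
$$\mathbf E\sup_{t\le T}\mathrm d\big(X(\omega(t)),X(R^\eta(\omega(t)))\big)^2\le C\sqrt\eta. \tag{4.7}$$

We now fix $\eta$ and find the limit of the reduced process. By Proposition 4.3 and (C2), the number and masses of the large clusters of $\omega^\cap$ converge in law to those of $\xi(\lambda-T)$. Moreover, (4.3) holds for these clusters.

Given $\omega^\cap$, the trajectories of the remaining edges are independent and identically distributed. Uniformly in $s\in(0,T]$, such an edge has the following law.

* It changes state exactly once, by opening in $ds$, with probability $(1+o(1))\frac u{1-p}ds$. In this case we give it the label $s$.
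* It changes state exactly once, by closing in $ds$, with probability $(1+o(1))\frac u{1-p}ds$. In this case we give it the label $s-T$.
* It changes state at least twice with probability $O(u\theta)=o(u)$.
* Otherwise it is closed throughout.

An edge with label $\ell$ is open at time $t$ exactly when $t-T<\ell\le t$.

By (4.3), with high probability no edge between distinct large clusters changes state twice. By (4.3) again, the labels between the various pairs $\mathbf A,\mathbf B$ converge, jointly with the masses, to conditionally independent Poisson processes on $(-T,T]$ of intensities $x_{\mathbf A}x_{\mathbf B}$. In the limit there are finitely many labels, and the corresponding times are distinct and lie in $(0,T)$. Hence
$$\big(X(R^\eta(\omega(t)))\big)_{t\le T}\xrightarrow d(Y^\eta(t))_{t\le T}\quad\text{in }D([0,T],\ell_2^\downarrow).$$
Let $\eta\downarrow0$. The theorem follows from (4.7) and Lemma 3.2. ∎

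## 5 Convergence of the metric structure

In this section $G$ is the hypercube or the complete graph, and $p=p_c(\lambda)$. By stationarity and Theorem 2.2(c), the family in Theorem 1.3 is tight, and the measures in any subsequential limit have full support.

Fix $\ell\in\mathbb N$. For a subgraph $H$, let $\mathsf A(H)$ be the array that records, for each $j\le J$, the mass of $\mathsf M_j(H)$ and the distances between $\ell$ independent uniform points of it. The samples for different clusters and times are conditionally independent. The laws of these arrays, for all $\ell$, determine the law of a finite family of compact metric measure spaces with full support [GPW]. They also depend continuously on it. So it suffices to show that $(\mathsf A(\omega(t_i)))_{i\le k}$ converges in law to the same limit on both graphs.

Take $T>\max(1,2|\lambda|,t_1,\dots,t_k)$ and $\eta=T^{-8}$. Choose $T_n$ so that the edges open throughout $[0,T_n]$ form a percolation $\omega^\cap$ with parameter exactly $p_c(\lambda-T)$. Then $T_n\to T$, by Proposition 4.3. Write $R(t)=R^\eta(\omega(t))$, and define
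$$\Psi(H)=V^{-4/3}\sum_{v,w\in H}\exp\big(-V^{-1/3}\operatorname{dist}_H(v,w)\big).$$
This functional is increasing in $H$.

**Lemma 5.1.** *For fixed $T$, the family $(\mathsf A(R(t_i)))_{i\le k}$ converges in law, and so does each $\Psi(R(t_i))$. The limits are the same on both graphs.*

*Proof.* By Theorem 2.2(c) and Section 4.3, the large clusters of $\omega^\cap$ and the labels between them converge jointly to the same limit on both graphs. It remains to locate the endpoints of the labelled edges, whose number is tight.

Obtain $\omega_q$ by independently thinning $\omega^\cap$. Given both configurations, a labelled edge between $\mathbf A$ and $\mathbf B$ is uniform among the $\Delta_{\mathbf{AB}}$ possibilities. Consider the pair of blobs containing its endpoints. By (4.1), its law is within $o_{\mathbf P}(1)$, in total variation, of the law of the blobs containing two independent uniform vertices of $\mathbf A$ and $\mathbf B$.

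On $K_n$ the blobs are single vertices. On the hypercube they have diameter at most $r=\lceil V^{0.32}\rceil$ with high probability. Indeed, mark $51$ vertices along a path and use the BK inequality. This shows that $\omega_q$ contains a simple path of length $r$ with probability at most $V\chi(q)^{51}/\binom r{51}=o(1)$.

Thus, up to an event of vanishing probability and displacements of $o(V^{1/3})$, the endpoints are independent uniform points of their clusters in $\omega^\cap$.

Distances in $R(t_i)$ between sampled points are minima of finitely many sums of distances, within clusters of $\omega^\cap$, between sampled points and endpoints. The added edges have vanishing rescaled length. These within-cluster distances converge jointly by Theorem 2.2(c). By (C2), the limiting components of $R(t_i)$ have distinct masses, so their ranking converges too.

This proves the statement about arrays, for every $J$ and $\ell$. The statement about $\Psi$ follows, because $\Psi(R(t_i))$ is approximated by averages over the sampled points, with an error that is $O_{\mathbf P}(\ell^{-1/2})$ uniformly in $n$. ∎

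**Lemma 5.2.** *On both graphs, for each $t\in\{t_1,\dots,t_k\}$ and $\delta>0$,*
$$\lim_{T\to\infty}\limsup_{n\to\infty}\mathbf P\big(\Psi(\omega(t))-\Psi(R(t))>\delta\big)=0.$$

*Proof.* First let $G=K_n$. We apply Lemma 2.5 to $\omega^\cap\subseteq\omega(t)$. Here $\rho\le CTn^{-4/3}$, $\Gamma\le CT$ and $\chi(p_c(\lambda-T))\le Cn^{1/3}/T$, with $C$ independent of $T$.

Call a cluster $A$ of $\omega^\cap$ *damaged* if it is small, or if it contains both ends of an edge of $\omega(t)\setminus\omega^\cap$. The second event has conditional probability at most $\rho|A|^2$. If a connected pair does not pass through a damaged cluster, then its distance is the same in $\omega(t)$ and in $R(t)$. By Lemma 2.5(iii), (W2) and the tree-graph bound,
$$\mathbf E\big[\Psi(\omega(t))-\Psi(R(t))\big]\le C\Gamma^2\Big(\sqrt\eta+n^{-1/3}\rho\,\chi(p_c(\lambda-T))^5\Big)\le CT^{-2}.$$

We transfer this to the hypercube by comparing laws. By Theorem 2.2, $\Psi(\omega(t))$ has the same limit law on both graphs, since the clusters of rank greater than $j$ contribute at most $\sum_{i>j}X_i^2$. By Lemma 5.1, the same is true of $\Psi(R(t))$. Therefore
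$$\lim_{n\to\infty}\mathbf E\big[\arctan\Psi(\omega(t))-\arctan\Psi(R(t))\big]$$
has the same value on both graphs, and this value is at most $CT^{-2}$. The integrand is non-negative and $\Psi(\omega(t))$ is tight, so the claim follows. ∎

*Proof of Theorem 1.3.* Fix $t=t_i$. By Theorem 2.2 and (C2), the following holds with probability close to one if $D$ is large. The $J+1$ largest clusters of $\omega(t)$ have rescaled diameters at most $D$, and their masses and the gaps between their masses are at least $1/D$.

Consider a pair of vertices in one of these clusters whose rescaled distance in $R(t)$ exceeds that in $\omega(t)$ by $\delta$ or more. This includes pairs that are not connected in $R(t)$. Such a pair contributes at least $e^{-D}(1-e^{-\delta})V^{-4/3}$ to $\Psi(\omega(t))-\Psi(R(t))$. By Lemma 5.2, the proportion of such pairs tends to zero in probability as $n\to\infty$ and then $T\to\infty$.

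In particular, for $j\le J$, all but a vanishing proportion of the $j$-th cluster of $\omega(t)$ lies in one component of $R(t)$. Because the masses are separated, this component is the $j$-th largest one. We can therefore couple the samples so that $\mathsf A(\omega(t))-\mathsf A(R(t))\to0$ in probability, in the same iterated limit.

Together with Lemma 5.1, this shows that $(\mathsf A(\omega(t_i)))_{i\le k}$ converges in law, with the same limit on both graphs. ∎

## 6 Decay of correlations

Fix $f\in\mathcal D$ with constant $L$, and put
$$\mathcal Lf(x)=\sum_{i<j}x_ix_j\nabla_{ij}f(x).$$
This function is continuous by dominated convergence, and $|\mathcal Lf|\le LS_2^2/2$.

Kolmogorov's equation for finitely many blocks extends by truncation and Lemma 2.4. It gives $F(\lambda+h)-F(\lambda)=\int_0^h\mathbf E\mathcal Lf(\xi(\lambda+r))\,dr$. The integrand is continuous, so
$$F'(\lambda)=\mathbf E\,\mathcal Lf(\xi(\lambda)). \tag{6.1}$$

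Let $c(t)=\operatorname{Cov}(f(Y(0)),f(Y(t)))$, and take $T=t$ in Definition 3.1. The graphs $H_0$ and $H_t$ use disjoint sets of labels, so they are independent given $\xi(\lambda-t)$. Hence
$$c(t)=\operatorname{Var}\big(P_tf(\xi(\lambda-t))\big).$$
This is the continuum form of the common-core identity of [LP]. By (C1) and backward martingale convergence, $c(t)\to0$.

We use the variance formula for Poisson functionals [LPe]. It states that the variance is the expected integral, against the intensity, of the squared conditional expectation of the effect of adding one point, given the past of that point. Apply it to the edges arriving between times $\lambda-t'$ and $\lambda-t$, conditionally on $\xi(\lambda-t')$, and let $t'\to\infty$. We obtain
$$c(t)=\int_t^\infty\mathbf E\,Q_s(\xi(\lambda-s))\,ds,\qquad Q_s(x)=\sum_{i<j}x_ix_j\big(\nabla_{ij}P_sf(x)\big)^2. \tag{6.2}$$

### 6.1 The effect of one early merger

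**Definition 6.1.** Let $y\in\ell_2^\downarrow$ and $\alpha,\beta,s>0$. Add to $y$ two new blocks, of masses $\alpha/s$ and $\beta/s$. Independently, join the first to each block $k$ with probability $1-e^{-\alpha y_k}$, the second to each block $k$ with probability $1-e^{-\beta y_k}$, and the two to each other with probability $1-e^{-\alpha\beta/s}$.

Let $U$ be the change in $f$ caused by then merging the components of the two new blocks, with $U=0$ if they already coincide. Put
$$\Phi(y,\alpha,\beta,s)=\frac{\mathbf EU}{\alpha\beta}.$$

Suppose that $y$ is the state at time $s$ of the coalescent started from $x$ with blocks $i$ and $j$ removed. The graphical construction of the coalescent then gives
$$\nabla_{ij}P_sf(x)=s^2x_ix_j\,\mathbf E\,\Phi(y,sx_i,sx_j,s). \tag{6.3}$$

**Lemma 6.2.** *We have $|\Phi(y,\alpha,\beta,s)|\le L(1/s+S_2(y))^2$. Moreover, $\Phi(y',\alpha,\beta,s)\to2\mathcal Lf(y)$ as $y'\to y$ in $\ell_2^\downarrow$, $\alpha,\beta\to0$ and $s\to\infty$.*

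*Proof.* Let $I$ and $I'$ be the independent sets of blocks joined directly to the two new ones. Then
$$U=\psi\cdot\Big(\frac\alpha s+\sum_{k\in I}y_k\Big)\Big(\frac\beta s+\sum_{l\in I'}y_l\Big),$$
where $|\psi|\le L$, and $\psi=0$ if the two components coincide. Since $\mathbf P(k\in I)\le\alpha y_k$ and $\mathbf P(l\in I')\le\beta y_l$, the bound follows.

For the limit, expand the product with $y'$ in place of $y$. The terms containing $\alpha/s$ or $\beta/s$ contribute $O(1/s)$ to $\Phi$. The remaining terms give
$$\sum_{k\ne l}y'_ky'_l\,\frac{1-e^{-\alpha y'_k}}\alpha\,\frac{1-e^{-\beta y'_l}}\beta\,\mathbf E[\psi\mid k\in I,\ l\in I'] .$$
Fix $k\neq l$ with $y_k,y_l>0$, and condition on $k\in I$ and $l\in I'$. The other blocks in $I$ and $I'$ have expected total mass at most $(\alpha+\beta)S_2(y')\to0$. The probability that the two components coincide also tends to zero. By continuity of $f$, it follows that $\psi\to\nabla_{kl}f(y)/(y_ky_l)$ in probability.

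The terms are dominated by $L(y'_ky'_l)^2$, and this array converges in $\ell^1$. So the sum converges to $\sum_{k\ne l}y_ky_l\nabla_{kl}f(y)=2\mathcal Lf(y)$. ∎

### 6.2 Proof of Theorem 1.4

By (6.2), it is enough to prove that
$$s^2\,\mathbf E\,Q_s(\xi(\lambda-s))\to2F'(\lambda)^2\qquad\text{as }s\to\infty. \tag{6.4}$$

Put $x=\xi(\lambda-s)$. Given $x$, choose distinct indices $i,j$ with probability proportional to $x_i^3x_j^3$. Independently of this choice, run the coalescent for time $s$, and call the result $z=\xi(\lambda)$. Let $y$ be the state obtained from the same edges after deleting the vertices $i$ and $j$. Put
$$g_s=\mathbf E[\Phi(y,sx_i,sx_j,s)\mid x,i,j].$$
By (6.3),
$$s^2Q_s(x)=\tfrac12\,s^6\big(S_3(x)^2-S_6(x)\big)\,\mathbf E[g_s^2\mid x]. \tag{6.5}$$

Since $S_6\le x_1^3S_3$, (C1) shows that $s^6(S_3(x)^2-S_6(x))\to1$ almost surely. By Lemma 2.4, this also holds in $L^2$. So (6.4) will follow once we show that $g_s\to2F'(\lambda)$ in $L^4$.

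Let $W_i$ and $W_j$ be the masses of the blocks of $z$ containing $i$ and $j$. Lemma 2.1 gives $\mathrm d(y,z)^2\le W_i^2+W_j^2$. Also,
$$\mathbf E[W_i\mid x,i,j]\le x_1\big(1+s\,\mathbf E[S_2(z)\mid x]\big),$$
and the same bound holds for $W_j$. The right side tends to zero in probability, because $sx_1\to0$ by (C1) and $\mathbf ES_2(z)<\infty$. Thus $\mathrm d(y,z)$, $sx_i$ and $sx_j$ all tend to zero in probability.

The law of $z$ does not depend on $s$, so Lemma 6.2 implies
$$\Phi(y,sx_i,sx_j,s)-2\mathcal Lf(z)\to0\quad\text{in probability.}$$
For $s\ge1$, both terms are bounded in absolute value by $L(1+S_2(z))^2$. By Lemma 2.4, the convergence therefore holds in $L^4$.

Taking conditional expectations, we get $g_s-2\,\mathbf E[\mathcal Lf(z)\mid x]\to0$ in $L^4$. Finally, by the Markov property, backward martingale convergence, (C1) and (6.1),
$$\mathbf E[\mathcal Lf(z)\mid x]\to\mathbf E\mathcal Lf(\xi(\lambda))=F'(\lambda)\quad\text{in }L^4 .$$
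This proves (6.4), and with it the theorem. ∎

*Proof of Corollary 1.5.* Each edge is resampled at rate $\theta$, so
$$\sum_{S\ne\emptyset}\hat f_n(S)^2e^{-t\theta|S|}=\operatorname{Cov}\big(f(X(\omega(0))),f(X(\omega(t)))\big).$$
By Theorem 1.2, this converges to $c(t)$ for every $t\ge0$. By Proposition 1.1, $c$ is continuous at $0$. The continuity theorem for Laplace transforms gives weak convergence to a measure $\nu$ with transform $c$. The behaviour of $\nu$ near zero follows from Theorem 1.4 and Karamata's Tauberian theorem. ∎
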